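\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Generalized CP symmetries with any number of Higgs doublets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A single generalized CP symmetry leads to three classes of scalar potentials with two Higgs doublets, and to four classes with three doublets. We obtain the classification for every number $N$ of doublets. For each class we find the full symmetry group of the generic potential and decide whether a real basis exists. There are 15 classes for $N=4$, 23 for $N=5$, and $N^{N+o(N)}$ in general. One four-doublet class has a CP symmetry of order eight modulo hypercharge and no accidental symmetry, which was thought to require five doublets. Every explicitly CP-conserving potential has a CP symmetry of order at most $4\cdot3^{N/2}$, and this exponential rate is optimal. Finally, we determine which classes can be built from standard CP symmetries, and show that for $N\geq4$ none can be built from Higgs Family symmetries.
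\end{abstract}

\maketitle

\section{Introduction}

The scalar potential of the $N$-Higgs-doublet model (NHDM) has of order $N^4$ parameters, and symmetries are the usual means of reducing their number. We consider Higgs Family (HF) symmetries, which mix the doublets unitarily, and generalized CP (GCP) symmetries, which combine such a mixing with complex conjugation. Different transformations may impose the same constraints, and imposing one symmetry may bring in others by accident. One would like to know which distinct models exist, and what their symmetries really are.

Ferreira, Haber and Silva~\cite{FHS} settled this question for the GCP symmetries of the two-doublet model. They found three classes, each of which admits a basis with real couplings. They also showed that all three can be built by imposing the standard CP symmetry in one or more bases, and that two can be built from HF symmetries. For three doublets, Bree, Correia and Silva~\cite{BCS} found four classes; see also Refs.~\cite{IV,KOR,CRS}. One of these is the CP4 model, which conserves CP but has no real basis~\cite{IKV,IS}.

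Less is known for $N\geq4$. Ivanov, Keus and Vdovin~\cite{IKV} gave a strategy for finding the realizable abelian groups at a given $N$, and worked out the groups containing GCP transformations for $N=3$. Ivanov and Laletin~\cite{IL} constructed five-doublet models with CP symmetries of order 8 and 16. They showed that the order in such models is below $2^N$, and argued that four doublets cannot support order 8 without accidental symmetries. To our knowledge, the GCP classes have not been determined for any $N\geq4$.

In this article we determine them for all $N$. They are governed by the ways in which four eigenvalues of the squared GCP transformation multiply to one. We borrow two ideas from Ref.~\cite{IKV}: generic couplings restrict the form of any symmetry, and rephasing groups can be read from an integer matrix. The additional difficulty here is that a GCP symmetry forces degeneracies among the couplings. These allow non-diagonal accidental symmetries, whose form depends on the values of the couplings.

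Section~\ref{sec:notation} fixes the notation and solves the GCP constraints. In section~\ref{sec:GCP} we find the symmetry groups and the classes. Section~\ref{sec:list} contains the lists for four and five doublets, and the results for large $N$. In section~\ref{sec:build} we ask which classes can be built from simpler symmetries, and section~\ref{sec:conclusions} contains our conclusions.

\section{\label{sec:notation}The scalar sector of the NHDM}

\subsection{The potential and its symmetries}

We write the renormalizable potential as
\begin{equation}
V=Y_{ab}(\Phi_a^\dagger\Phi_b)+\tfrac12Z_{ab,cd}(\Phi_a^\dagger\Phi_b)(\Phi_c^\dagger\Phi_d).
\end{equation}
Here $Y$ is a Hermitian operator on $\mathbb C^N$. Setting $Z_{ab,cd}=\langle e_a\otimes e_c,Z\,e_b\otimes e_d\rangle$ makes $Z$ a Hermitian operator that commutes with the exchange of the two factors. It thus consists of two independent Hermitian operators, one on the symmetric products $e_ae_b$ and one on the antisymmetric products $e_a\wedge e_b$.

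An HF transformation is a unitary operator on $\mathbb C^N$. A GCP transformation $\Phi\to X\Phi^*$ is an antiunitary operator, $Jv=Xv^*$. An operator $g$ of either kind is a symmetry if $g$ commutes with $Y$ and $g\otimes g$ commutes with $Z$. The overall phases form the hypercharge group $U(1)_Y$, which is always present. The \emph{order} of $J$ is the least $k\geq1$ with $J^k=1$.

Let $P(J)$ be the real vector space of potentials invariant under $J$. Let $M(J)$ be the set of potentials obtained from $P(J)$ by unitary basis changes. We say that $J$ and $J'$ are in the same \emph{class} if $M(J)=M(J')$. A property holds for the \emph{generic} potential if it holds outside a nowhere dense subset of $P(J)$ of measure zero. The potentials that are bounded from below contain an open subset of $P(J)$, so generic statements apply to them too.

\subsection{Basis transformations}

The square of $J$ is the unitary matrix
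\begin{equation}
A=J^2=XX^*.
\end{equation}
We use the normal form of Refs.~\cite{Wigner,EGN}. It states that there are an orthonormal basis $e_a$, an involution $a\to\bar a$ of the indices, and phases $u_a$ such that
\begin{equation}
Je_a=u_a^*e_{\bar a},\qquad u_{\bar a}=u_a^*,\qquad Ae_a=z_ae_a,\qquad z_a=u_a^2 .
\label{normal}
\end{equation}
One may choose this basis to be \emph{canonical}. By this we mean that $u_a=1$ whenever $a=\bar a$, and that the other indices form pairs $(j,\bar j)$ with $u_j=e^{i\theta_j}$ and $0<\theta_j\leq\pi/2$.

Thus $J$ is determined, up to a basis change, by the eigenvalues of $A$. In particular, $J$ is the standard CP transformation in some basis if and only if $A=1$. A potential has a real basis if and only if it has a GCP symmetry of order two. Note also that the eigenvalue $-1$ has even multiplicity.

\subsection{Constraints on the couplings}

In any basis of the form~(\ref{normal}), define
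\begin{equation}
y(a,b)=\langle e_{\bar a},Ye_b\rangle,\qquad
B^\pm(ab,cd)=\langle e_{\bar a}\otimes e_{\bar b},\,Z(e_c\otimes e_d\pm e_d\otimes e_c)\rangle .
\end{equation}
The coupling $B^+$ is symmetric within each pair of indices, and $B^-$ is antisymmetric. Hermiticity reads
\begin{equation}
y(a,b)^*=y(\bar b,\bar a),\qquad B^\pm(ab,cd)^*=B^\pm(\bar c\bar d,\bar a\bar b).
\label{herm}
\end{equation}
Invariance of $Z$ means that $\langle Jv,ZJv'\rangle=\langle v,Zv'\rangle^*$, with $J$ acting on both factors. With $\eta=u_au_bu_cu_d$, this is $\eta^*B^\pm(\bar a\bar b,\bar c\bar d)=B^\pm(ab,cd)^*$. We use Eq.~(\ref{herm}) and treat $Y$ in the same way. The potential is then invariant under $J$ if and only if
\begin{equation}
y(a,b)=u_au_b\,y(b,a),\qquad B^\pm(ab,cd)=\eta\,B^\pm(cd,ab).
\label{inv}
\end{equation}

Write $\alpha=\{a,b\}$ and $\beta=\{c,d\}$. Eqs.~(\ref{herm}) and (\ref{inv}) relate only those couplings whose unordered labels are $\{\alpha,\beta\}$ or $\{\bar\alpha,\bar\beta\}$. They force a coupling to vanish in exactly two situations: when $\eta\neq\pm1$, and when $\alpha=\beta$ and $\eta=-1$. (Of course, $B^-$ also vanishes if an index is repeated within a pair.) Any other coupling is a free complex parameter if $\{\bar\alpha,\bar\beta\}\neq\{\alpha,\beta\}$, and contains one free real parameter otherwise.

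We call an unordered list of indices $\{a,b,c,d\}$, with repetitions allowed, a \emph{quartet} if
\begin{equation}
z_az_bz_cz_d=1,
\end{equation}
with one exception: \emph{the list $\{a,a,a,a\}$ with $z_a=\pm i$ is not a quartet}. A list can be split with $\alpha\neq\beta$ unless its four entries coincide, and in that case $\eta=z_a^2$. Hence \emph{the quartets are precisely the lists that carry a nonzero quartic coupling for some potential in $P(J)$}. The quartets $\{a,\bar a,b,\bar b\}$ are always present, and we call them trivial.

\section{\label{sec:GCP}Generalized CP symmetries}

\subsection{The rephasing group}

Let $R$ be the group of diagonal unitary matrices $r$ such that
\begin{equation}
r_{\bar a}=r_a^*,\qquad r_ar_br_cr_d=1\quad\text{for every quartet }\{a,b,c,d\},
\label{R}
\end{equation}
and let $R^2$ be its subgroup of squares. The group $R$ contains $A$ and $-1$. If $z_az_b=1$, then $\{a,b,c,\bar c\}$ is a quartet, and so $r_ar_b=1$. Each $r\in R$ is therefore constant on the eigenspaces of $A$, and $R$ does not depend on which basis of the form~(\ref{normal}) is used.

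The elements of $R$ commute with $J$ and leave every allowed coupling unchanged. Thus every potential in $P(J)$ is invariant under the group
\begin{equation}
G_0=\{e^{i\varphi}r,\ e^{i\varphi}rJ\ :\ r\in R,\ \varphi\in\mathbb R\},\qquad (e^{i\varphi}rJ)^2=r^2A.
\label{G0}
\end{equation}

Suppose that there are $n$ pairs $(j,\bar j)$. Let $\epsilon_j$ be the unit vectors of $\mathbb Z^n$, let $\epsilon_{\bar j}=-\epsilon_j$, and let $\epsilon_a=0$ if $a=\bar a$. The \emph{weight} of a quartet, and of its couplings, is $w=\epsilon_a+\epsilon_b+\epsilon_c+\epsilon_d$. We write $t^w=\prod_jt_j^{w_j}$.

We call $J$ \emph{sparse} if the following three conditions hold:
\begin{enumerate}
\item $A$ has no repeated eigenvalue;
\item no nontrivial quartet contains more than two distinct indices;
\item the weights of the nontrivial quartets, taking one from each conjugate pair $\{a,b,c,d\}$, $\{\bar a,\bar b,\bar c,\bar d\}$, are linearly independent.
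\end{enumerate}

\subsection{The full symmetry group}

\noindent\textbf{Theorem 1.} \emph{Let $N\geq3$. If $J$ is not sparse, the symmetry group of the generic potential in $P(J)$ is $G_0$. If $J$ is sparse, every potential in $P(J)$ can be made real by a rephasing that commutes with $J$. The symmetry group of the generic potential is then $G_0\cup G_0C$, where $C$ is complex conjugation in the rephased basis.}

\medskip
The proof has five steps. We use canonical bases throughout.

\subsubsection{Choice of basis}

Let $Q\subset P(J)$ be the subspace in which $Y$ is diagonal and $B^+(jj,j\bar j)=0$ for all pairs. We claim that any potential in $P(J)$ can be brought into $Q$ by a basis change commuting with $J$.

Each eigenspace of $Y$ is invariant under $J$. Choosing a canonical basis in each of them makes $Y$ diagonal. If $z_j\neq-1$, then $B^+(jj,j\bar j)$ already vanishes, because $\eta=z_j\neq\pm1$.

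Let $W_j$ be the span of $e_j$ and $e_{\bar j}$, and let $Z_j$ be the $3\times3$ diagonal block of $Z$ on the symmetric square of $W_j$. If $z_j=-1$, then $J$ squares to one on this symmetric square and commutes with $Z_j$. So $Z_j$ has an eigenvector fixed by $J$. Like any binary quadratic form, this vector factorizes as $vv'$, with factors unique up to order and scale. The operator $J$ permutes the two factors. It fixes no line in $W_j$, since $J^2=-1$ there, and so $v'\propto Jv$. We take the normalized $v$ as the new $e_j$. Then $e_je_{\bar j}$ is an eigenvector of $Z_j$, which gives $B^+(jj,j\bar j)=0$. Two canonical bases with the same $u_a$ are related by a unitary matrix commuting with $J$, and the claim follows.

Below we discard the zeros of finitely many nonzero polynomials on $Q$. Under the basis changes commuting with $J$, the remaining potentials sweep out a dense semialgebraic subset of $P(J)$. The complement of such a set has lower dimension. It is therefore enough to treat generic potentials in $Q$.

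\subsubsection{The form of a symmetry}

Let $g$ be a unitary or antiunitary symmetry. Generically, the eigenspaces of $Y$ are the planes $W_j$ and the lines spanned by the $e_a$ with $a=\bar a$. So $g$ preserves each of them, and commutes with each $Z_j$.

The vector $e_je_{\bar j}$ is an eigenvector of $Z_j$. Its eigenvalue $B^+(j\bar j,j\bar j)$ is independent of the other entries of $Z_j$, and is generically not degenerate. Thus $(ge_j)(ge_{\bar j})\propto e_je_{\bar j}$. Up to phases, $g$ either fixes $e_j$ and $e_{\bar j}$ or exchanges them.

For two different pairs, the diagonal elements of $Z$ on $e_je_k$ and on $e_je_{\bar k}$ are independent parameters, and are generically unequal. So $g$ cannot exchange one pair and fix another. We conclude that \emph{$g$ is either diagonal or exchanges all pairs}. Since $J$ exchanges all pairs, either $g$ or $gJ$ is diagonal. It remains to find the diagonal symmetries.

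\subsubsection{Diagonal symmetries}

Let $ge_a=t_ae_a$. Invariance requires
\begin{equation}
t_{\bar a}^*t_{\bar b}^*t_ct_d\,B^\pm(ab,cd)=
\begin{cases}B^\pm(ab,cd)&\text{if $g$ is unitary},\\ B^\pm(ab,cd)^*&\text{if $g$ is antiunitary}.\end{cases}
\label{diag}
\end{equation}
The couplings $B^+(a\bar a,b\bar b)$ are real and generically nonzero. In both cases, therefore, $t_at_{\bar a}$ is independent of $a$. We set it to one by a hypercharge transformation.

If $g$ is unitary, Eq.~(\ref{diag}) now gives Eq.~(\ref{R}) for each quartet that carries a coupling in $Q$. The only quartets lost in passing to $Q$ are $\{j,j,j,\bar j\}$ with $z_j=-1$, and their conjugates. Their condition, $t_j^2=1$, also follows from the quartet $\{j,j,c,\bar c\}$ with $c\neq j,\bar j$. Such an index $c$ exists because $N\geq3$. Hence $g\in R$.

If $A=1$ there are no pairs. All unitary symmetries are then diagonal, and the theorem is proved in this case. From now on $A\neq1$.

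If $g$ is antiunitary, a nonzero coupling $\lambda$ of weight $w$ must obey $\lambda^*/\lambda=\pm t^w$. Suppose that some independent complex couplings $\lambda_i$ have linearly dependent weights, so that $\sum_ik_iw_i=0$ with integers $k_i$ not all zero. Then
\begin{equation}
\prod_i(\lambda_i^*/\lambda_i)^{k_i}=\pm1,
\label{obstruction}
\end{equation}
which is generically false. In that case there is no diagonal antiunitary symmetry, and the symmetry group is $G_0$.

\subsubsection{Failure of conditions 1 or 2}

If condition 1 or 2 fails, one of the following cases occurs. In each of them we exhibit free complex couplings of $Q$ with dependent weights.
\begin{enumerate}
\item[(a)] Some $z_j=-1$. Take $B^+(jj,jj)$ and $B^+(jj,c\bar c)$ with $c\neq j,\bar j$. Their weights are $4\epsilon_j$ and $2\epsilon_j$.
\item[(b)] $z_a=z_b\neq\pm1$ with $a\neq b$. Take $B^+(a\bar b,a\bar b)$ and $B^-(a\bar b,a\bar b)$, which have equal weights.
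\item[(c)] $z_a=z_b=1$ with $a\neq b$. Take $B^+(ja,\bar jb)$ for any pair $(j,\bar j)$. Its weight is zero.
\item[(d)] No eigenvalue is repeated, and some nontrivial quartet has at least three distinct indices. Split it so that $a\neq b$ and $c\neq d$, and take $B^+(ab,cd)$ and $B^-(ab,cd)$. They have equal weights. They are complex because at most one index obeys $a=\bar a$, so that every self-conjugate quartet is trivial.
\end{enumerate}

\subsubsection{The remaining transformations}

Assume conditions 1 and 2. Then $-1$ is not an eigenvalue, $Y$ is diagonal, and $Q=P(J)$. A trivial quartet carries only diagonal elements of $Z$ and the couplings $B^\pm(a\bar a,b\bar b)$. All of these are real by Eqs.~(\ref{herm}) and (\ref{inv}).

A nontrivial quartet has the form $\{a,a,a,b\}$ or $\{a,a,b,b\}$ with $a\neq b$. The first carries only $B^+(aa,ab)$. For the second, $\eta=z_az_b=\pm1$, and $\eta=1$ would imply $b=\bar a$. So $\eta=-1$, the couplings $B^\pm(ab,ab)$ vanish, and only $B^+(aa,bb)$ remains. Each conjugate pair of nontrivial quartets thus carries exactly one complex parameter $\lambda_i$.

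If condition 3 fails, Eq.~(\ref{obstruction}) applies. If it holds, consider the rephasing $e_j\to t_je_j$, $e_{\bar j}\to t_j^*e_{\bar j}$. It commutes with $J$ and multiplies $\lambda_i$ by $t^{w_i}$. Since the $w_i$ are independent, we can make all the $\lambda_i$ real, and then $C$ is a symmetry. Any other diagonal antiunitary symmetry differs from $C$ by a diagonal unitary symmetry, which lies in $G_0$. This proves Theorem 1.

\subsection{Existence of a real basis}

The GCP symmetries in $G_0$ have squares $r^2A$. Those in $G_0C$ are diagonal, and square to one. Theorem 1 therefore has the following consequence.

\medskip
\noindent\textbf{Corollary.} \emph{Let $N\geq3$. If $J$ is sparse or $A\in R^2$, every potential invariant under $J$ has a real basis. Otherwise the generic potential has none.}

\subsection{The classes of GCP symmetries}

\noindent\textbf{Theorem 2.} \emph{Let $N\geq3$. Two GCP transformations $J$ and $J'$ are in the same class if and only if the eigenvalues of $J'^2$ can be listed as $z'_a$ in such a way that}
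\begin{enumerate}
\item[(i)] \emph{the lists $z$ and $z'$ have the same quartets, and}
\item[(ii)] \emph{$z'_a=r_a^2z_a$ for some $r\in R$.}
\end{enumerate}
\emph{In that case a single basis change maps $P(J)$ onto $P(J')$.}

\medskip
Assume (i) and (ii). By the normal form, $J'$ equals $rJ$ up to a basis change. The transformation $rJ$ has the form~(\ref{normal}), with $u_a$ replaced by $r_au_a$. By (i), couplings outside the quartets vanish for both $J$ and $rJ$. On the quartets, $\eta$ is the same for both, by Eq.~(\ref{R}). The same holds for the quadratic terms, because $z_az_b=1$ if and only if $\{a,b,c,\bar c\}$ is a quartet. So Eq.~(\ref{inv}) gives $P(rJ)=P(J)$.

Conversely, let $M(J)=M(J')$. A generic potential in $P(J)$ then has a symmetry that equals $J'$ up to a basis change. If $J^2=1$, then $R=\{\pm1\}$, and Theorem 1 gives $J'^2=1$. The same is true with $J$ and $J'$ exchanged, so we may assume that neither squares to one.

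By Theorem 1, $J'$ then equals some $rJ$ up to a basis change, which is (ii). Since $P(J)\subset P(rJ)$, we have $\dim P(J)\leq\dim P(J')$. Exchanging $J$ and $J'$ gives the opposite inequality, and so $P(J)=P(rJ)$. The quartets are the lists that carry nonzero couplings, and (i) follows. This proves Theorem 2.

Both conditions refer only to the eigenvalues of $XX^*$, and are basis independent. Condition (i) is a variant of what additive number theory calls a Freiman isomorphism. If it holds, with $z'_{\bar a}=z_a'^*$, then $z'/z$ belongs to $R$. Condition (ii) is then automatic whenever $z'/z$ has odd order or lies in the identity component of $R$.

\section{\label{sec:list}Classification of the GCP transformations in the NHDM}

\subsection{Three, four and five doublets}

For $N=3$ the eigenvalues are $1$ and $e^{\pm2\pi ix}$. Nontrivial quartets occur only for $x=0$, $\frac12$ and $\pm\frac13$. Together with the remaining values of $x$, these give the four classes of Ref.~\cite{BCS}. By the Corollary, only $x=\frac12$ lacks a real basis, in agreement with Ref.~\cite{IS}.

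For $N=4$ the eigenvalues are $e^{\pm2\pi ix}$ and $e^{\pm2\pi iy}$. For $N=5$ there is a further eigenvalue $1$. The point $(x,y)$ is defined modulo integers, sign changes and the exchange $x\leftrightarrow y$. A nontrivial quartet is an equation
\begin{equation}
px+qy=0\pmod1,\qquad 0<|p|+|q|\leq4,
\end{equation}
where $p+q$ must be even if $N=4$. The equation $4x=0$ counts only when $2x=0$, and likewise for $y$. The solutions form finitely many circles on the torus. Up to the equivalences above, these are the circles in Table~\ref{tab:circles}. Their intersections, found by substituting each circle into the other equations, are listed there as well.

\begin{table}[ht]
\caption{The special circles. The entries are the multiplicative orders of $e^{2\pi ix}$ at the points where the circle meets another one.}
\label{tab:circles}
\begin{ruledtabular}
\begin{tabular}{lll}
circle & $N=4$ & $N=5$\\ \hline
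$y=0$ & 1, 2, 3 & 1, 2, 3\\
$y=1/2$ & 1, 2, 6 & 1, 2, 3, 4, 6\\
$y=x$ & 1, 2, 4 & 1, 2, 3, 4\\
$y=x+1/2$ & 1, 2, 4, 8 & 1, 2, 3, 4, 6, 8\\
$y=3x$ & 1, 2, 3, 4, 5, 6, 8, 10 & $1,2,\ldots,10$\\
$y=1/3$ & not special & 1, 2, 3, 6, 9\\
$y=2x$ & not special & $1,2,\ldots,7$
\end{tabular}
\end{ruledtabular}
\end{table}

By the remark after Theorem 2, the points that lie on no circle form one class. So do the points that lie on a given circle and on no other. Table~\ref{tab:circles} gives 9 inequivalent intersection points for $N=4$, and 19 for $N=5$. Among the latter, the three points of order 7 are multiples of one another, so they have the same quartets and their ratios have odd order. They form one class. The same holds for the three points of order 9. This leaves the entries of Table~\ref{tab:classes}.

\begin{table}[ht]
\caption{All GCP classes for four and five doublets. We show the rephasing group modulo hypercharge, the number $\dim P(J)$ of real parameters, and the least order of a GCP symmetry of the generic potential. One star marks a sparse class with $A\in R^2$, and two stars a sparse class with $A\notin R^2$. A row that is empty for $N=4$ gives no further class there.}
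\label{tab:classes}
\begin{ruledtabular}
\begin{tabular}{lcclccl}
 & \multicolumn{3}{c}{$N=4$} & \multicolumn{3}{c}{$N=5$}\\
$(x,y)$ & $R/\{\pm1\}$ & dim & order & $R/\{\pm1\}$ & dim & order\\ \hline
on no circle & $U(1)^2$ & 14 & $2^*$ & $U(1)^2$ & 22 & $2^*$\\ \hline
$(x,0)$ & $U(1)$ & 26 & 2 & $U(1)$ & 64 & 2\\
$(x,1/2)$ & $U(1)$ & 24 & 4 & $U(1)\times Z_2$ & 34 & 4\\
$(x,x)$ & $U(1)$ & 34 & 2 & $U(1)$ & 48 & 2\\
$(x,x+1/2)$ & $U(1)\times Z_2$ & 16 & $2^{**}$ & $U(1)\times Z_2$ & 24 & $2^{**}$\\
$(x,3x)$ & $U(1)$ & 16 & $2^*$ & $U(1)$ & 24 & $2^*$\\
$(x,1/3)$ & & & & $U(1)\times Z_3$ & 24 & $2^*$\\
$(x,2x)$ & & & & $U(1)$ & 28 & 2\\ \hline
$(0,0)$ & 1 & 86 & 2 & 1 & 190 & 2\\
$(0,1/2)$ & $Z_2$ & 40 & 4 & $Z_2$ & 92 & 4\\
$(1/2,1/2)$ & 1 & 82 & 4 & $Z_2$ & 106 & 4\\
$(0,1/3)$ & $Z_3$ & 30 & 2 & $Z_3$ & 70 & 2\\
$(1/6,1/2)$ & $Z_3$ & 28 & 4 & $Z_6$ & 38 & 4\\
$(1/4,1/4)$ & $Z_2$ & 40 & 8 & $Z_4$ & 54 & 8\\
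$(1/5,2/5)$ & $Z_5$ & 18 & $2^*$ & $Z_5$ & 38 & 2\\
$(1/8,3/8)$ & $Z_4$ & 20 & 16 & $Z_8$ & 28 & 16\\
$(1/10,3/10)$ & $Z_5$ & 18 & $2^{**}$ & $Z_{10}$ & 26 & $2^{**}$\\
$(1/3,1/3)$ & & & & $Z_3$ & 64 & 2\\
$(1/3,1/2)$ & & & & $Z_6$ & 36 & 4\\
$(1/4,1/2)$ & & & & $Z_4$ & 46 & 8\\
$(1/6,1/3)$ & & & & $Z_6$ & 32 & 4\\
$(1/7,2/7)$ & & & & $Z_7$ & 30 & 2\\
$(1/9,1/3)$ & & & & $Z_9$ & 26 & $2^*$
\end{tabular}
\end{ruledtabular}
\end{table}

The groups in the table follow from Eq.~(\ref{R}), and the orders from Theorem 1. To count parameters, consider in turn $\mathbb C^N$ and its symmetric and antisymmetric squares. Let $n_z$ be the multiplicity of the eigenvalue $z$ of $J^2$ on that space. A Hermitian operator commuting with $J$ has one free Hermitian block for each pair $z\neq z^*$, a real symmetric block for $z=1$, and a quaternionic Hermitian block for $z=-1$. So each of the three spaces contributes
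\begin{equation}
\tfrac12\Big(\sum_zn_z^2+n_1-n_{-1}\Big)
\end{equation}
real parameters. We have not subtracted those that can be removed by basis changes.

By Theorems 1 and 2, the data in the table, including the stars, depend only on the class. For each $N$, no two rows have the same data. Hence \emph{there are exactly 15 GCP classes for four doublets and 23 for five doublets}. Of these, 6 and 9, respectively, have no real basis for generic couplings.

\subsection{A four-doublet model with CP of order eight}

Consider the class $(1/8,3/8)$ for $N=4$. The transformation is $\Phi_a\to u_a\Phi_{\bar a}^*$, with $u_1=e^{i\pi/8}$ and $u_2=e^{3i\pi/8}$. The bilinears $h_{ab}=\Phi_a^\dagger\Phi_b$ transform as $h_{ab}\to u_a^*u_bh_{\bar b\bar a}$, and the potential is
\begin{equation}
V=V_0+\left[\kappa_1h_{\bar11}(h_{21}+h_{\bar1\bar2})
+\kappa_2h_{\bar22}(h_{12}-h_{\bar2\bar1})
+\kappa_3(h_{\bar12}^2-h_{\bar21}^2)+\text{H.c.}\right].
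\end{equation}
Here $V_0$ is the 14-parameter potential in the first row of Table~\ref{tab:classes}.

The three complex couplings have weights $(3,-1)$, $(-1,3)$ and $(2,2)$. The third is the sum of the first two, so $J$ is not sparse. Eq.~(\ref{R}) gives $r_2=r_1^3$ and $r_1^8=1$, so $R$ is generated by $A$. Moreover $J^8=-1$, while $J^4$ is not a multiple of the identity. By Theorem 1, \emph{the generic symmetry group modulo hypercharge is exactly $Z_8$, generated by $J$}.

Ref.~\cite{IL} concluded that such a symmetry requires five doublets. The four-doublet transformations examined there obey $J^8=1$, which leaves out the present case. Our $J$ is the $4\times4$ block of the five-doublet CP16 transformation of that reference.

\subsection{The number of classes}

\noindent\textbf{Theorem 3.} \emph{The number $c(N)$ of GCP classes obeys $\ln c(N)=N\ln N+O(N\ln\ln N)$.}

\medskip
An analogous count for the Freiman classes of sets of integers is due to Konyagin and Lev~\cite{KL}. We give a direct proof. Put $n=\lfloor N/2\rfloor$ and arrange the eigenvalues in $n$ conjugate pairs, with a further eigenvalue $1$ if $N$ is odd. They define a point $z\in U(1)^n$.

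For the upper bound, call $w\in\mathbb Z^n$ short if $\sum_j|w_j|\leq4$. Choose a maximal linearly independent set $L$ of short vectors with $z^w=1$. The equations $t^w=1$, $w\in L$, define a subgroup of $U(1)^n$. Its number of components is the greatest common divisor of the maximal minors of $L$, which is at most $4^n$ by Hadamard's inequality.

Suppose that $z$ and $z'$ have the same $L$ and lie in the same component. Then $z^w=z'^w$ for all integer $w$ in the rational span of $L$. For short $w$ outside this span, neither equals one. So $z$ and $z'$ have the same quartets, and $z'/z$ lies in the identity component of $R$. They belong to the same class.

It remains to count the sets $L$ up to permutations of the coordinates. A nonzero term in a nonzero maximal minor assigns to each $w\in L$ a different index $j$ with $w_j\neq0$. We may then write
\begin{equation}
w=\pm\epsilon_j+v_1+v_2+v_3,\qquad v_i\in\{0,\pm\epsilon_1,\ldots,\pm\epsilon_n\}.
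\end{equation}
The vectors $v_1$ define a partial map of $\{1,\ldots,n\}$ into itself. Its graph consists of rooted trees and cycles of rooted trees, so there are $e^{O(n)}$ such maps up to relabeling. The signs and the set of assigned indices give another factor $e^{O(n)}$. There are at most $(2n+1)^{2n}$ choices for all the $v_2$ and $v_3$. Hence $c(N)\leq e^{O(N)}N^N$.

For the lower bound, take $q=\lceil n/\ln n\rceil$ multiplicatively independent phases $z_1,\ldots,z_q$. Choose a family of $n-q$ different three-element subsets of $\{1,\ldots,q\}$, and let the remaining $z_j$ be the corresponding products. A three-element subset of $\{1,\ldots,q\}$ can be completed to a quartet if and only if it belongs to the family. By Theorem 2, the family can thus be recovered from a fixed representative of the class, once the images of the indices $1,\ldots,q$ are given. So each class arises from at most $N^q$ families, and
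\begin{equation}
c(N)\geq N^{-q}\binom{\binom q3}{n-q}\geq N^{-q}\left[\frac1n\binom q3\right]^{n-q}=e^{2n\ln n-O(n\ln\ln n)} .
\end{equation}
This proves Theorem 3.

\subsection{The order of the GCP transformation}

Let $\Omega(N)$ be the least number such that every potential with a GCP symmetry has one of order at most $\Omega(N)$. It tells us which orders must be examined before a potential can be declared CP violating. One has $\Omega(2)=2$~\cite{FHS} and $\Omega(3)=4$~\cite{IS}. Table~\ref{tab:classes} gives $\Omega(4)=\Omega(5)=16$.

\medskip
\noindent\textbf{Theorem 4.} \emph{One has}
\begin{equation}
3^{N/2-O(N/\ln N)}\leq\Omega(N)\leq4\cdot3^{\lfloor N/2\rfloor}.
\end{equation}
\emph{The lower bound is realized by potentials whose only symmetries, apart from hypercharge, are the powers of one GCP transformation.}

\subsubsection{The upper bound}

We again use $n=\lfloor N/2\rfloor$ pairs, with one further index $0=\bar0$ if $N$ is odd. Let $\Gamma$ be the abelian group with generators $x_a$, subject to $x_a+x_{\bar a}=0$ and to $x_a+x_b+x_c+x_d=0$ for each quartet. Then $R=\mathrm{Hom}(\Gamma,U(1))$.

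The group $R$ is the product of a torus, a finite group of odd order, and a group $F$ isomorphic to the 2-primary torsion subgroup of $\Gamma$. Every element of the first two factors is a square. So $r^2A\in F$ for some $r\in R$, and the symmetry $rJ$ has twice the order of this element. It is therefore enough to show that elements of $\Gamma$ of 2-power order have order at most $2\cdot3^n$. Their orders do not change if we allow division by 3, so we work in $\Gamma'=\Gamma\otimes\mathbb Z[1/3]$.

Let $\Sigma\subset\Gamma'$ be the set of the $x_a$. Up to sign it has at most $n$ elements besides $x_0$, and $2x_0=0$. Multiplication by 3 is injective on $\Gamma'$. So $\Sigma$, taken up to sign, splits into cycles and maximal chains:
\begin{itemize}
\item In a cycle of length $s$, each element obeys $(3^s\pm1)x=0$ for one of the signs. The largest power of 2 dividing $3^s\pm1$ is at most $4s$. The element $x_0$ is a cycle by itself.
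\item A chain of length $s_i$ consists of $y_i,3y_i,\ldots,3^{s_i-1}y_i$, with $3^{s_i}y_i\notin\Sigma$.
\end{itemize}
Let $\ell=\sum_is_i$, and let $\Gamma_c$ be the finite subgroup generated by the cycles.

The quotient $\Gamma'/\Gamma_c$ is generated over $\mathbb Z[1/3]$ by the $y_i$. It is presented by an integer matrix with one column for each chain and one row for each quartet. Divide column $i$ by $3^{s_i-1}$. Each row is then a sum of at most four vectors along the coordinate axes. Such a vector has length 1 if it comes from the last element of a chain, and length at most $1/3$ otherwise.

No row contains the same unit vector three times, since this would give $3^{s_i}y_i\in\Sigma$. If all four terms lie in one column, the Euclidean norm of the row is thus at most $8/3$. If exactly three do, it is at most $\sqrt{(7/3)^2+1}$. In all other cases it is at most $\sqrt8$. Every row has norm less than 3.

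By Hadamard's inequality, every minor of the original matrix is then at most $\prod_i3^{s_i}=3^\ell$ in absolute value. So the torsion subgroup of $\Gamma'/\Gamma_c$ has at most $3^\ell$ elements.

Let $\mu$ be the largest 2-power order in $\Gamma_c$. An element of $\Gamma'$ of 2-power order has order at most $\mu3^\ell$. If $\mu\leq2$, this is at most $2\cdot3^n$. Otherwise $\mu\leq4s$ for some cycle of length $s$ other than $x_0$. Then $\ell\leq n-s$, and $\mu3^\ell\leq4s\,3^{n-s}<2\cdot3^n$. This proves the upper bound.

\subsubsection{The lower bound}

Let $m=2^{k-2}$. Take integers $1=s_1<s_2<\cdots<s_n=m$ such that each, after the first, is a sum of two or three earlier ones, with repetitions allowed. For $N\geq2n+1$, choose $n$ pairs with $z_j=e^{i\pi s_j/m}$, and set the other eigenvalues equal to one. Since $z_n=-1$, $J$ is not sparse.

Let $r\in R$. Multiplying by $-1$ if necessary, we may assume that $r=1$ on the eigenvalue 1. Each of the sums defining the $s_j$ is a quartet, where a sum of two terms is completed by an index with $z=1$. So $r_j=r_1^{s_j}$ for all $j$. From $z_n^2=1$ we get $r_n^2=1$, that is, $r_1^{2m}=1$. Hence $r$ is a power of $A$. By Theorem 1, the generic symmetry group is generated by $J$ and $U(1)_Y$. Every GCP symmetry in it has order $4m=2^k$.

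A short sequence $s_j$ is provided by Brauer's method for addition chains~\cite{Brauer}, used in base 3. List the integers $1,\ldots,3^h$ and expand $m$ in base $3^h$. Starting from the leading digit, each further digit costs $h$ triplings and at most one addition. Thus
\begin{equation}
n\leq3^h+(1+1/h)\log_3m .
\end{equation}
For large $k$, the choice $h=\lfloor\frac12\log_3k\rfloor$ gives $n\leq k\log_32+O(k/\ln k)$. The condition $2n+1\leq N$ can then be met with $k\log_32=N/2-O(N/\ln N)$. This proves Theorem 4.

\section{\label{sec:build}Building the classes with the standard CP or with HF symmetries}

We say that a set $S$ of transformations \emph{builds} the class of $J$ if the potentials invariant under all of $S$, together with their basis transforms, make up $M(J)$. This is the sense in which the two-doublet classes are built in Ref.~\cite{FHS}. Imposing the standard CP symmetry in several bases amounts to choosing a set of GCP transformations of order two.

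\medskip
\noindent\textbf{Theorem 5.} \emph{For $N\geq3$, the class of $J$ can be built from standard CP symmetries if and only if either $A=1$, or $J$ is sparse and $A\in R^2$. For $N\geq4$, no GCP class can be built from HF symmetries.}

\medskip
We use two observations. First, if $S$ builds the class, then after a basis change $S$ consists of symmetries of a generic potential in $P(J)$. These are given by Theorem 1. Second, if $A\neq1$, then $Y$ has a degenerate eigenvalue throughout $M(J)$, since $J^2=1$ on any one-dimensional eigenspace of $Y$. So $S$ cannot build the class if it commutes with some nondegenerate $Y$.

We begin with the standard CP symmetries. The case $A=1$ is immediate. Suppose that $J$ is sparse and $r_0^2A=1$ for some $r_0\in R$. The transformations $r_0J$ and $rC$, with $r\in R$, all have order two. The group they generate is the one generated by $R$, $J$ and $C$. Their invariant potentials are therefore the real potentials in $P(J)$. By Theorem 1, these give all of $P(J)$ under rephasings.

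In the remaining cases $A\neq1$, and we exhibit a nondegenerate $Y$. If $A\notin R^2$, the only possible GCP symmetries of order two are the $e^{i\varphi}rC$. They commute with every real diagonal $Y$.

If $r_0^2A=1$ and $J$ is not sparse, the GCP symmetries of order two are the $e^{i\varphi}rK$, where $K=r_0J$ and $r^2=1$. These matrices $r$ have eigenvalues $\pm1$, and they commute with one another and with $K$. So $K$ preserves their joint eigenspaces, and each of these has an orthonormal basis fixed by $K$. Every $Y$ that is diagonal in the resulting basis commutes with $S$. This proves the first statement.

Now let $N\geq4$, and let $S$ consist of HF transformations. If $A\neq1$ and $J$ is not sparse, all elements of $S$ are diagonal, and a nondegenerate $Y$ is again allowed.

If $J$ is sparse, there are at least two pairs. Take a generic potential invariant under $S$. Its couplings $b^\pm=B^\pm(1\bar1,2\bar2)$ are real and nonzero. Replace $b^-$ by $ib^-$, and change the conjugate matrix element so that $Z$ stays Hermitian. Each element of $S$ multiplies $e_1\wedge e_{\bar1}$ and $e_2\wedge e_{\bar2}$ by a common phase, so it remains a symmetry.

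Step 2 of the proof of Theorem 1 did not involve $b^-$. Any GCP symmetry of the new potential is therefore diagonal or exchanges all pairs. It multiplies $e_je_{\bar j}$ by a phase $\tau_j$, and $e_j\wedge e_{\bar j}$ by $\pm\tau_j$, with a sign independent of $j$. Invariance then requires the ratio of the two couplings to be real, whereas it is $ib^-/b^+$. The new potential violates CP explicitly, and is not in $M(J)$.

Finally, if $A=1$, then $S$ contains only hypercharge transformations. It allows every potential, including the CP-violating ones just constructed. This proves Theorem 5.

From Table~\ref{tab:classes}, standard CP symmetries build 4 of the 15 classes for $N=4$, and 5 of the 23 classes for $N=5$.

\section{\label{sec:conclusions}Conclusions}

We have classified the scalar potentials obtained by imposing one GCP symmetry on any number of Higgs doublets. A class is fixed by the quartets of eigenvalues of $XX^*$, and by $XX^*$ modulo squares in the rephasing group $R$. The generic potential has no symmetries beyond those generated by $R$, hypercharge and the imposed transformation, except for one further CP symmetry in the sparse case. This decides when a real basis exists, and when a class can be built from standard CP symmetries. It also gives the complete lists for four and five doublets, and the growth with $N$ of the number of classes and of the largest order that is needed.

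Our results concern renormalizable scalar potentials. We have not classified the larger symmetry groups that occur at special values of the couplings, nor the extensions to the Yukawa sector. Our criteria are stated in terms of $X$. Tests stated directly in terms of $Y$ and $Z$ are known for two doublets~\cite{FHS}, for the three-doublet CP4 model~\cite{INST}, and for CP of order two~\cite{PS}. It would be useful to have them for the other classes found here.

\end{document}
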